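\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\nbWIS}{\#WIS}
\DeclareMathOperator{\comp}{comp}
\newcommand{\indepSet}{\mathcal{I}}
\newcommand{\es}{\varnothing}
\newcommand{\sm}{\setminus}
\newcommand{\numP}{\textsf{\#P}}

\title{Counting independent sets in strongly orderable graphs by branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heinrich and M\"uller proved that the weighted number of independent sets of a strongly orderable graph can be computed in polynomial time. We give a one-page proof. If we branch on the last vertex of a strong ordering and split into connected components, then only $O(n^2)$ different subproblems occur. The algorithm only adds and multiplies, so it needs no numerical analysis and accepts weights of any sign. With one further lemma on vertex orderings, the same algorithm handles all weakly chordal graphs, a case which Heinrich and M\"uller left open.
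\end{abstract}

\section{Introduction}

There is an elementary way to count the independent sets of a graph. If the graph is disconnected, multiply the counts of its components. Otherwise pick a vertex, and count separately the sets which avoid it and the sets which contain it. In general this takes exponential time, even if the answers to subproblems are stored. In this paper we show that it takes polynomial time on strongly orderable graphs, provided that the vertices are picked in the right order.

\paragraph{Existing work.}
Counting independent sets is \numP-hard for bipartite graphs~\cite{PB83}, and polynomial for chordal graphs~\cite{OUU08} and cocomparability graphs~\cite{DM19}. Heinrich and M\"uller~\cite{HM21} found a polynomial algorithm for strongly orderable graphs, a class studied by Dragan~\cite{Dra00} which contains the chordal bipartite graphs. They delete the first vertex of a strong ordering and compensate by changing the weights of its neighbours. This requires a description of the first two neighbourhoods of that vertex by a cograph and a chain graph, a subroutine for cographs, and an identity for the new weights. Since the new weights are quotients, their size is not obviously polynomial. The resulting circuit is therefore evaluated in floating point, and an error analysis shows that rounding gives the exact answer.

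The method closest to ours comes from model counting. Brault-Baron, Capelli and Mengel~\cite{BCM15} gave an algorithm, also based on dividing weights, for $\beta$-acyclic weighted constraint satisfaction. The chordal bipartite case of our problem can be encoded in their setting. Capelli~\cite{Cap17} then showed that the models of a $\beta$-acyclic formula can be counted by branching along a reversed elimination order and caching components, a standard technique of model counters~\cite{BDP09}. We use the same strategy, and our Lemma~\ref{lem:valley} is a graph analogue of his lemma on decreasing paths. His subproblems are defined from a hypergraph, whose incidence graph is bipartite. What we add is a family of subproblems which needs no bipartition, and a short proof that it is closed under branching.

\paragraph{Our result.}
Let $\indepSet(G)$ be the family of independent sets of $G$. For rational vertex weights $w$, put
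\[ \nbWIS(G,w) = \sum_{I \in \indepSet(G)} \prod_{x \in I} w(x) \;. \]
We give a new proof of the main theorem of~\cite{HM21}, where it is stated for positive weights.

\begin{theorem}\label{thm:main}
Given a strongly orderable graph $G$ and rational weights $w$, the value $\nbWIS(G,w)$ can be computed exactly in polynomial time.
\end{theorem}

The only result we quote in the proof is that a strong ordering can be found in polynomial time, which is also used in~\cite{HM21}. We need just one property of this ordering: it has no \emph{valley}, that is, no induced path on four or more vertices whose two ends come after all its inner vertices. Such orderings exist in a larger class, and this answers a question from the conclusion of~\cite{HM21}.

\begin{theorem}\label{thm:weak}
Given a weakly chordal graph $G$ and rational weights $w$, the value $\nbWIS(G,w)$ can be computed exactly in polynomial time.
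\end{theorem}

\paragraph{Overview.}
Section~\ref{sec:defs} fixes the notation. Section~\ref{sec:tech} contains two lemmas, and Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from them. Section~\ref{sec:weak} proves Theorem~\ref{thm:weak}, and nothing in it is needed for Theorem~\ref{thm:main}.

\section{Problem definition and notations}\label{sec:defs}

\subsection{Graphs and graph classes}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and $m$ edges. We write $N(u)$ for the set of neighbours of $u$, and $N[u] = N(u) \cup \{u\}$. A \textbf{component} of a set $U \subseteq V$ is the vertex set of a connected component of $G[U]$, and $\comp(U)$ is the family of these components. A \textbf{long path} is an induced path with at least four vertices.

\begin{definition}\label{def:strong}
A linear order $<$ on $V$ is a \textbf{strong ordering} if, for every path $abcd$ in $G$ with $c<a$ and $b<d$, the vertices $a$ and $d$ are adjacent. A graph which has such an ordering is \textbf{strongly orderable}.
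\end{definition}

This is the condition of~\cite{HM21}, with $c,a,b,d$ standing for the four vertices $v_i,v_j,v_k,v_l$ there.

\begin{property}[\cite{Dra00}]\label{prop:dragan}
Given a strongly orderable graph, a strong ordering can be computed in polynomial time.
\end{property}

\begin{definition}
A \textbf{valley} of a vertex ordering is a long path in which every inner vertex is smaller than both ends.
\end{definition}

\subsection{Problem definition}

The input is $G$ together with a function $w : V \to \mathbb{Q}$ written in binary. For $U \subseteq V$ we abbreviate $\nbWIS(G[U],w)$ to $Z(U)$, so that $Z(\es)=1$ and our goal is $Z(V)$. Directly from the definition, for every $u \in U$,
\begin{equation}\label{eq:rules}
Z(U) = Z(U \sm \{u\}) + w(u)\, Z(U \sm N[u])
\qquad\text{and}\qquad
Z(U) = \prod_{D \in \comp(U)} Z(D) \;.
\end{equation}

\section{Outline and technical results}\label{sec:tech}

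We apply the two rules~\eqref{eq:rules} alternately, always taking for $u$ the largest vertex of $U$. A subproblem could in principle depend on all the vertices put into the independent set so far. In the absence of valleys, we show that a connected subproblem is determined by its own largest vertex and the most recent of these vertices.

\begin{lemma}\label{lem:valley}
A strong ordering has no valley.
\end{lemma}
\begin{proof}
Suppose that $p_0p_1\dots p_r$ is a valley, so $r \ge 3$ and $p_2<p_0$. For $0 \le i \le r-3$ the vertices $p_i$ and $p_{i+3}$ are not adjacent. By Definition~\ref{def:strong}, $p_{i+2}<p_i$ therefore implies $p_{i+3}<p_{i+1}$. By induction $p_r<p_{r-2}$, which is impossible since $p_{r-2}$ is an inner vertex.
\end{proof}

Now name the vertices $1,\dots,n$ according to an ordering without valleys, and add a dummy vertex $n+1$ with no neighbours. For $0 \le k<v \le n+1$ let
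\[ V(k,v) = \{1,\dots,k\} \sm N(v) \;. \]
For non-adjacent vertices $u<v$, let $C(u,v)$ be the component of $V(u,v)$ containing $u$. These sets are our subproblems. A component $D$ of $V(k,v)$ satisfies $D \subseteq V(\max D,v) \subseteq V(k,v)$, and so
\begin{equation}\label{eq:name}
D = C(\max D, v) \qquad \text{for every } D \in \comp(V(k,v)) \;.
\end{equation}

\begin{lemma}\label{lem:closed}
Let $C = C(u,v)$. Then:
\begin{itemize}
\item every component of $C \sm \{u\}$ is a component of $V(u-1,v)$,
\item every component of $C \sm N[u]$ is a component of $V(u-1,u)$.
\end{itemize}
\end{lemma}
\begin{proof}
The first point holds because $C$ is a component of $V(u,v)$ and $V(u,v) \sm \{u\} = V(u-1,v)$.

For the second, let $D$ be a component of $C \sm N[u]$. It is a connected subset of $V(u-1,u)$. If it is not a component of this set, then some vertex $y<u$, outside $D$ and not adjacent to $u$, has a neighbour in $D$. We have $y \notin C$, as otherwise $y$ would belong to $D$. Since $C$ is a component of $V(u,v)$, it follows that $y \in N(v)$.

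Take a shortest path from $u$ to $y$ in $G[C \cup \{y\}]$ and extend it by the edge $yv$. The result is an induced path, because $v$ has no neighbour in $C$. It has at least four vertices, because $y$ is not adjacent to $u$. Its inner vertices are smaller than $u$, and $u<v$. So it is a valley, a contradiction.
\end{proof}

\section{Proof of the Theorem}\label{sec:proof}

\begin{lemma}\label{lem:algo}
Given any graph $G$, an ordering of $G$ without valleys, and rational weights $w$, the value $\nbWIS(G,w)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
For non-adjacent $u<v \le n+1$ put $z(u,v) = Z(C(u,v))$. By~\eqref{eq:rules}, Lemma~\ref{lem:closed} and~\eqref{eq:name},
\begin{equation}\label{eq:rec}
z(u,v) = \prod_{D \in \comp(C(u,v) \sm \{u\})} z(\max D, v)
\;+\; w(u) \prod_{D \in \comp(C(u,v) \sm N[u])} z(\max D, u) \;,
\end{equation}
where an empty product is $1$. Every $\max D$ on the right is smaller than $u$, so we can fill in the table $z$ by increasing $u$. There are $O(n^2)$ entries, and each takes $O(n+m)$ steps of graph search and $O(n)$ arithmetic operations. As $V = V(n,n+1)$, the answer is $\prod_{D \in \comp(V)} z(\max D, n+1)$.

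It remains to bound the size of the numbers. Write $w(x) = p_x/q_x$ with integers $p_x$ and $q_x>0$. Every number we compute, partial products included, is a sum of terms $\prod_{x \in I} w(x)$ over distinct sets $I \subseteq V$. Multiplied by $\prod_{x} q_x$, it is thus an integer of absolute value at most $\prod_x (|p_x|+q_x)$. Hence its length is linear in that of the input.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a strong ordering by Proposition~\ref{prop:dragan}. It has no valley by Lemma~\ref{lem:valley}, so Lemma~\ref{lem:algo} applies.
\end{proof}

\section{Weakly chordal graphs}\label{sec:weak}

A graph is \textbf{weakly chordal} if neither it nor its complement has an induced cycle of length at least five. We show that such a graph has an ordering without valleys, which can be built greedily starting from the last vertex.

A vertex or set is \textbf{complete} to a set $K$ if all possible edges between them are present. A set is \textbf{anticonnected} if it is empty or induces a connected subgraph of the complement. The \textbf{anticomponents} of a set are its components in the complement. For a set $D$, we write $N(D)$ for the set of vertices outside $D$ which have a neighbour in $D$. We use the following theorem of Hayward.

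\begin{property}[\cite{Hay85}]\label{prop:hayward}
Let $K$ be an inclusion-wise minimal cutset of a weakly chordal graph $H$. If $K$ is anticonnected, then every component of $H \sm K$ contains a vertex complete to $K$.
\end{property}

The next lemma will be applied with $T=\es$, and the set $T$ serves only for the induction. Arguing with an anticonnected set and the vertices complete to it is a classical method for these graphs, see~\cite{HHM89,Tro13}.

\begin{lemma}\label{lem:good}
Let the vertex set of a weakly chordal graph $H$ be the disjoint union of $C$, $S$ and $T$, where $S$ is a clique, and $T$ is anticonnected and complete to $S$. Call $x \in C$ \textbf{good} if no long path from $x$ to a vertex of $S$ has all its inner vertices in $C$. If the set $X$ of vertices of $C$ complete to $T$ is not empty, then it contains a good vertex.
\end{lemma}
\begin{proof}
Consider a counterexample with $|C|+|S|$ minimum. A vertex of $C$ complete to $S$ is good, so every $x \in X$ has a non-neighbour in $S$. Hence we can choose $D_x$ inclusion-wise maximal among the connected sets $D$ with $x \in D \subseteq C$ and $S \not\subseteq N(D)$. Fix also a vertex $s_x \in S \sm N(D_x)$.

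By maximality, every vertex of $S \sm N(D_x)$ is complete to $N(D_x) \cap C$. It is also adjacent to all of $T$ and to the rest of $S$. Therefore
\begin{equation}\label{eq:complete}
S \sm N(D_x) \text{ is complete to } N(D_x) \;.
\end{equation}

\begin{claim}
For every $x \in X$ the set $N(D_x) \cap C$ is not empty. Each of its vertices $t$ belongs to $X$, and there is a vertex $y \in C \sm X$ adjacent to $t$ and to all non-neighbours of $t$ in $S$.
\end{claim}
\begin{proof}
Write $D = D_x$ and $s = s_x$. Suppose that $N(D) \cap C = \es$. By minimality, the lemma holds for the subgraph induced by the triple $(D, S \sm \{s\}, T)$, and gives a vertex $x' \in D \cap X$. A path from $x'$ with its inner vertices in $C$ has them all in $D$, and cannot end at $s$. So $x'$ is good in $H$, a contradiction.

Now let $t \in N(D) \cap C$, and let $K$ be the anticomponent of $N(D)$ containing $t$. Each vertex of $S \sm K$ lies in another anticomponent or is covered by~\eqref{eq:complete}, so $K$ is complete to $S \sm K$. In particular $K \subseteq N(s)$, and $K$ is a minimal cutset of $H[D \cup K \cup \{s\}]$. By Proposition~\ref{prop:hayward}, some vertex of $D$ is complete to $K$.

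Thus the triple $(C \sm K, S \sm K, K)$ satisfies the hypotheses of the lemma, and it is smaller because $t \in K$. We obtain a vertex $y \in C \sm K$ which is complete to $K$ and good for this triple. A long path from $y$ to $S$ cannot end in $K$. It has no inner vertex in $K$ either, since that vertex would be adjacent to both ends. So $y$ is good in $H$, and therefore $y \notin X$.

As $y$ is complete to $K$ but not to $T$, we have $T \not\subseteq K$. The set $T$ is anticonnected, and it is contained in $N(D)$ because $x$ is complete to it. So $T$ lies in an anticomponent of $N(D)$ other than $K$, which gives $t \in X$. Finally, $t$ and all its non-neighbours in $S$ belong to $K$, so they are adjacent to $y$.
\end{proof}

Take any $x \in X$, and take $t$ and $y$ as in the claim. Then $t \in X$, and $y$ is adjacent to both $t$ and $s_t$. Hence $y \notin D_t$ and $y \in N(D_t) \cap C$. The claim, applied to $t$ in place of $x$, now gives $y \in X$, a contradiction.
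\end{proof}

Call a set $S \subseteq V$ \textbf{safe} if no long path of $G$ has both ends in $S$ and all its inner vertices outside $S$. In the next proof we turn a safe set into a clique, much as is done for minimal separators in~\cite{BBH00}.

\begin{lemma}\label{lem:extend}
If $G$ is weakly chordal and $S \ne V$ is safe, then $S \cup \{x\}$ is safe for some $x \in V \sm S$.
\end{lemma}
\begin{proof}
Let $H$ be obtained from $G$ by adding all missing edges inside $S$. We first check that $H$ is weakly chordal. An induced cycle of $H$ of length at least five must use a new edge $ab$, and then it has no other vertex in the clique $S$. Removing $ab$ leaves a long path of $G$ which contradicts the safety of $S$.

Since the cycle of length five is self-complementary, it remains to exclude an induced cycle $F$ of length at least six in $\overline{H}$. Such a cycle has a chord $ab$ in $\overline{G}$, with $a,b \in S$. The neighbours of $a$ and $b$ on $F$ are outside $S$, since $S$ is independent in $\overline{H}$. The vertices $a$ and $b$ cut $F$ into two arcs. Choose neighbours $a'$ of $a$ and $b'$ of $b$ on $F$ as follows. If some arc has length at least four, take both on this arc. Otherwise both arcs have length three, and we take one on each. In either case $aa'$ and $bb'$ are the only edges of $F$ among these four vertices. So $ab'a'b$ is a long path of $G$, which again contradicts safety.

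Now apply Lemma~\ref{lem:good} to $H$ with $C = V \sm S$ and $T = \es$, and let $x$ be a good vertex. A long path of $G$ from $x$ to $S$ with its inner vertices in $C$ would have only one vertex in $S$, and so would be induced in $H$. Hence there is no such path, and $S \cup \{x\}$ is safe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
A set $S$ is safe if and only if no two non-adjacent vertices $a,b \in S$ are joined by a path whose inner vertices avoid $S \cup (N(a) \cap N(b))$. Indeed, a shortest such path is long, and conversely no inner vertex of a long path is adjacent to both ends. Thus safety can be tested in polynomial time.

Start from the empty set, which is safe, and add vertices one at a time while keeping the set safe. By Lemma~\ref{lem:extend} this continues until all of $V$ is used. Number the vertices $n, n-1, \dots, 1$ in the order they were added. A valley with ends $u<v$ would contradict the safety of $\{u,\dots,n\}$. So there is no valley, and Lemma~\ref{lem:algo} applies.
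\end{proof}

\section{Conclusion}

The single recurrence~\eqref{eq:rec} counts weighted independent sets along any ordering without valleys, and this covers strongly orderable and weakly chordal graphs. It covers cocomparability graphs too. They have an ordering in which, for every edge $ac$, each vertex between $a$ and $c$ is adjacent to $a$ or $c$. In a valley $p_0 \dots p_r$ with $p_0<p_r$, the vertex $p_0$ and the edge $p_{r-1}p_r$ would violate this. Since~\eqref{eq:rec} uses only sums and products, it can also be evaluated on polynomials in one variable, which gives the number of independent sets of each size. We do not know whether the graphs which have an ordering without valleys can be recognised in polynomial time.

\end{document}
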